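\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Unconditional and Tight Revenue Guarantees\\ in Networks of Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sellers on the vertices of a graph post prices to buyers on its edges. Babaioff, Blumrosen and Nisan proved that a non-malicious Nash equilibrium, if there is one, earns an $\Omega(1/(w+\log d))$ fraction of the maximum welfare, where $w$ is the arboricity and $d$ is the maximum degree. We show that every graph has a correlated equilibrium with this guarantee. Every graph also has a coarse correlated equilibrium that earns an $\Omega(1/\log^2 d)$ fraction, whatever its arboricity, and this is optimal. For non-malicious equilibria we improve the fraction to $1/(w+H_{d-w})$, for bundles of any size, which is exact when $d>3w$. Finally, we prove that the pure price of stability of trees is $\Theta(\log d)$, answering a question of the same authors.
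\end{abstract}

\section{Introduction}

A firm that needs two patents cares only about the sum of the two license fees. Each patent holder would like a larger part of that sum, and if both ask for too much, neither is paid. When a patent is used in many products, each with a different partner, a single fee must serve many such bargains. Trade can then fail in one market because of a price that was set for another.

Babaioff, Blumrosen and Nisan \cite{BBN16} model this by a graph. Every vertex is a seller who posts one price. Every edge is a buyer, who purchases the goods at its two ends if their total price does not exceed her value. The benchmarks are the \emph{maximum welfare}, which is the sum of all values, and the revenue of a \emph{monopolist} who sets all prices.

Prohibitive prices always form an equilibrium, so the question is whether there are good equilibria. A pure Nash equilibrium is \emph{non-malicious} if sellers who earn nothing post price $0$. The main theorem of \cite{BBN16} states that in a graph of maximum degree $d$ and arboricity $w$, the revenue of such an equilibrium is at least a
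\[
\frac{1}{2(w+1+\ln d)}
\]
fraction of the maximum welfare. The theorem has three limitations. It needs a non-malicious equilibrium to exist, which \cite{BBN16} proves for trees. Its loss is linear in $d$ on dense graphs. And even on trees it was not known whether the best equilibrium does better, since the loss proved there for all equilibria is only $\Omega(\log\log d)$.

\vspace{2mm}
\noindent\textbf{Our Results:}\\
We remove the existence hypothesis by letting a mediator recommend prices. In a correlated equilibrium, no seller gains by departing from the recommendation he has received. In a coarse correlated equilibrium, no seller gains by committing in advance to a fixed price. All our equilibria are exact, and the mediator makes no payments.

\vspace{2mm}
\noindent\textbf{Theorem:} \emph{Every graph with maximum degree $d\ge2$ and arboricity $w$ has}
\begin{itemize}
\item \emph{a correlated equilibrium whose revenue is $\Omega(\frac1{w+\log d})$ of the maximum welfare, and}
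\item \emph{a coarse correlated equilibrium whose revenue is $\Omega(\frac1{\log^2 d})$ of the maximum welfare.}
\end{itemize}

On dense graphs the second part reduces the loss from $d$ to $\log^2d$. We prove that $\log^2 d$ is optimal. We also prove that coarse correlation is needed for it: on some graphs every correlated equilibrium, and so every pure or mixed Nash equilibrium, loses a factor $d^{\Omega(1)}$ in revenue against the monopolist. The lower bound of \cite{BBN16} for general graphs is $\Omega(\sqrt{\log d})$.

For non-malicious equilibria we find the exact guarantee. Let $H_k=\sum_{j=1}^k1/j$.

\vspace{2mm}
\noindent\textbf{Theorem:} \emph{In every graph or hyper-graph with maximum degree $d$ and arboricity $w\le d$, every non-malicious equilibrium earns at least $\frac1{w+H_{d-w}}$ of the maximum welfare. For $d>3w$ no larger fraction is guaranteed, even in graphs.}
\vspace{2mm}

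For graphs this gains a factor of $2$. For bundles of size up to $k$, the loss in \cite{BBN16} is $k(w+1+\log d)$, so the dependence on $k$ disappears. Our last result closes the gap for trees, which was posed as an open problem in \cite{BBN16}.

\vspace{2mm}
\noindent\textbf{Theorem:} \emph{There are trees of maximum degree $d$ in which the welfare of every pure Nash equilibrium, malicious or not, is $O(\frac1{\log d})$ of the monopolist's revenue.}
\vspace{2mm}

Two questions remain open. We do not know whether some mixed Nash equilibrium always achieves the loss $O(w+\log d)$, nor the optimal power of $w$ for correlated equilibria.

\vspace{2mm}
\noindent\textbf{Related Literature:}\\
The closest work is \cite{BBN16}. Our bound for non-malicious equilibria refines its charging argument, which combines rooted forests with the standard harmonic bound for a single price (see \cite{GHKSW06}). Our trees use two of its ideas: stars with harmonic values, and the spread of zero revenue along edges of decreasing value. We add branching, which gives all levels of the tree the same weight.

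The same authors \cite{BBN17} studied two sellers with many common buyers, and showed that the pure price of stability is $\Theta(\sqrt D)$ for total demand $D$. The cause is the double marginalization identified by Cournot \cite{Cournot}. Our polynomial lower bound carries this effect over to simple graphs and correlated equilibria.

Correlated equilibria are due to Aumann \cite{Aumann}, and coarse correlated equilibria to Moulin and Vial \cite{MV78}. Moulin, Ray and Sen Gupta \cite{MRS14} showed that in certain quadratic games, including a duopoly, the latter improve on Nash equilibrium while the former do not.

\section{Model}

The market is a finite simple graph. We write $u\sim x$ if sellers $u$ and $x$ are adjacent, and $v_{ux}>0$ for the value of their edge. At prices $p\ge0$ the edge is \emph{sold} if $p_u+p_x\le v_{ux}$, and \emph{tight} if equality holds. The \emph{slack} of $u$ on it is $v_{ux}-p_x$. The revenues are
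\[
r_u(p)=p_u\cdot|\{x\sim u: p_u+p_x\le v_{ux}\}|,\qquad R(p)=\sum_ur_u(p).
\]
The \emph{welfare} is the value of the sold edges, and $W$ is the value of all edges. The monopolist's revenue is $\sup_pR(p)\le W$. The \emph{arboricity} is the least number of forests that cover the edges. We use $d$ and $w$ as upper bounds on the maximum degree and the arboricity.

\vspace{2mm}
\noindent\textbf{Equilibria:}
A distribution of price vectors is a \emph{correlated equilibrium} (CE) if
\[
\E\, r_u(\varphi(p_u),p_{-u})\le\E\, r_u(p)
\]
for every seller $u$ and every measurable $\varphi\ge0$. It is a \emph{coarse correlated equilibrium} (CCE) if this holds for constant $\varphi$. Its revenue is $\E R(p)$. A pure Nash equilibrium (NE) is an equilibrium supported on one vector. In a non-malicious NE, $r_u(p)=0$ implies $p_u=0$. Hence $p_u\le r_u(p)$ for all $u$.

\vspace{2mm}
\noindent\textbf{Hyper-graphs:}
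In Theorem~\ref{thm:exact} only, a buyer may want any set $e$ of goods, and she buys if $\sum_{u\in e}p_u\le v_e$. As in \cite{BBN16}, a forest is then a hyper-graph whose seller--buyer incidence graph is acyclic.

\section{Positive Results}

\subsection{Non-malicious Nash equilibria}

\begin{theorem}\label{thm:exact}
In a graph or hyper-graph with maximum degree at most $d$ and arboricity at most $w\le d$, every non-malicious NE $p$ satisfies $W\le(w+H_{d-w})R(p)$.
\end{theorem}

\begin{proof}
Partition the buyers into $w$ forests, and root each tree of each incidence graph at a seller. Every buyer $e$ has a parent seller, and her other sellers are her children. Split $v_e$ as follows. Charge each child his price, and charge the parent the remainder, which is his slack on $e$.

A seller $u$ is a child of $k\le w$ buyers, at most one in each forest. These charges total $kp_u\le kr_u$. He is the parent of at most $d-k$ buyers. His $j$-th largest slack on them is at most $r_u/j$, since otherwise he would gain by posting it as his price. His total charge is therefore at most $(k+H_{d-k})r_u\le(w+H_{d-w})r_u$. Sum over $u$.
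\end{proof}

\subsection{A mediator for general graphs}\label{sec:mediator}

Both unconditional results come from one construction. The mediator occasionally calls on groups of sellers to trade among themselves. He uses a group only if its members earn considerably more in it than they do on average. This keeps each seller free at least half of the time, so there is always room to call a group more often. At a fixed point, therefore, no strictly attractive group is left. We will show that this forces high revenue.

For the rest of this section we assume that all values are integers and at least $8d^2$. Scaling covers rational values, and Appendix~\ref{app:real} covers real ones. Recommended prices lie in $P=\{0,1,\dots,\max v_{ux}\}$. Against such prices a seller loses nothing by choosing from $P$, since rounding a price up to an integer loses no buyer.

A \emph{coalition} $A$ is a nonempty set of sellers with prices $a_u\in P\setminus\{0\}$, at which each member sells some edge inside the set. Let $y_u(A)>0$ be the revenue of $u\in A$ from the edges inside the set. Fix a family of coalitions and an order on it. A \emph{state} consists of a probability $\pi_A\in[0,1]$ for each coalition and a distribution $\sigma_u$ on $P$ for each seller.

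In a given state, the mediator \emph{calls} each $A$ independently with probability $\pi_A$. A seller \emph{follows} the first called coalition that contains him, and posts his price in it. If there is none, he is \emph{free} and draws a price independently from $\sigma_u$. Let $\tau$ be the resulting distribution of prices. Define
\begin{align*}
\mu_x(b)&=\sigma_x(b)+\sum_{A\ni x:\,a_x=b}\pi_A, &
M_u(q)&=\sum_{x\sim u}\ \sum_{b\le v_{ux}-q}\mu_x(b),\\
\rho_u&=\max_{q\in P}qM_u(q)+\sum_{A\ni u}\pi_Ay_u(A), &
\rho&=\sum_u\rho_u .
\end{align*}
These quantities are continuous in the state, and $qM_u(q)\le\rho_u$ for all real $q\ge0$.

The \emph{ex ante belief} of $u$ is the law of $p_{-u}$ under $\tau$. His \emph{free belief} is the law of $p_{-u}$ when the coalitions containing $u$ are never called.

\begin{lemma}\label{lem:fixed}
Fix one of the two kinds of belief. For each $A$, let $\gamma_A$ be a continuous function of the state such that $\gamma_A\ge0$ implies $y_u(A)\ge2\rho_u$ for all $u\in A$. Then some state has the following properties.
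\begin{enumerate}
\item[(i)] Each $\sigma_u$ is supported on best replies to the belief of $u$.
\item[(ii)] $\gamma_A\le0$ for all $A$, with equality if $\pi_A>0$.
\item[(iii)] Given that $u$ follows $A$, each other member follows $A$ with probability at least $1/2$. Under the same conditioning, for each $x\ne u$ and $b\in P$, the probability that $x$ does not follow $A$ and posts $b$ is at most $\mu_x(b)$.
\item[(iv)] If $\tau$ is a CCE, its revenue is at least $\rho/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map a state to the set of all $(\pi',\sigma')$ such that each $\pi'_A\in[0,1]$ maximizes $\pi'_A\gamma_A$ and each $\sigma'_u$ is a best reply to the belief of $u$. This correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point. There (i) holds, $\pi_A>0$ implies $\gamma_A\ge0$, and $\gamma_A>0$ implies $\pi_A=1$.

If $u$ lies in a coalition with $\pi_A>0$, then $\rho_u>0$ and $\rho_u\ge\sum_{A\ni u}\pi_Ay_u(A)\ge2\rho_u\sum_{A\ni u}\pi_A$. Thus
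\begin{equation}\label{eq:load}
\sum_{A\ni u}\pi_A\le\tfrac12\qquad\text{for every }u.
\end{equation}
In particular no $\pi_A$ equals $1$, which proves (ii).

The event that $u$ follows $A$ says that $A$ is called and certain other coalitions are not. Given this event, each $B\ne A$ is called with probability at most $\pi_B$. Together with \eqref{eq:load}, this gives (iii).

By \eqref{eq:load}, a seller $x$ is free with probability at least $1/2$, and follows each $A\ni x$ with probability at least $\pi_A/2$. So $\Pr[p_x=b]\ge\mu_x(b)/2$, and in a CCE we get $\E r_u\ge\frac12\max_qqM_u(q)$. By (iii) we also have $\E r_u\ge\frac14\sum_{A\ni u}\pi_Ay_u(A)$. Hence $\rho_u\le6\,\E r_u$.
\end{proof}

\subsection{Correlated equilibria}

\begin{theorem}\label{thm:ce}
Every graph with maximum degree at most $d$ and arboricity at most $w$ has a CE with revenue $\Omega(W/(w+\log d))$.
\end{theorem}

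For real $k>0$, call a positive integer $a$ \emph{$k$-safe for $u$} if
\begin{equation}\label{eq:safe}
ak>2\rho_u\qquad\text{and}\qquad
\frac{(a-q)k}2>q\bigl(M_u(q)-M_u(a)\bigr)\quad\text{for all integers }0<q<a.
\end{equation}
Safety is preserved when $k$ increases. The next claim is a discrete form of Riesz's rising sun argument.

\begin{claim}\label{cl:safe}
For every integer $t\ge1$, at most $20\rho_u/k$ integers in $[t,5t)$ are not $k$-safe for $u$.
\end{claim}

\begin{proof}
We may assume $\rho_u<tk/4$, so the first condition in \eqref{eq:safe} holds throughout the range. An unsafe $a$ then has a witness $q<a$ with
\[
(a-q)k/2\le q(M_u(q)-M_u(a))\le\rho_u.
\]
It follows that $q>t/2$ and $a-q\le\frac{10t}k(M_u(q)-M_u(a))$. Take the largest unsafe $a$ in the range and its witness $q$, then the largest unsafe integer in the range that is at most $q$, and so on. The intervals $(q,a]$ so obtained are disjoint and cover the unsafe integers. Their total length is at most $\frac{10t}kM_u(t/2)\le20\rho_u/k$.
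\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
Use the family of all coalitions in which every internal edge $ux$ either is tight or has $v_{ux}\le\min(a_u,a_x)$. Let $k_u\ge1$ be the number of tight internal edges at $u$, so that $y_u(A)=a_uk_u$. Let $\gamma_A$ be the minimum of the left side minus the right side over all the inequalities \eqref{eq:safe}, for all $u\in A$, with $a=a_u$ and $k=k_u$. Apply Lemma~\ref{lem:fixed} with free beliefs.

\emph{Incentives.} We show that a seller obeys even if he is also told which coalition, if any, he follows. A free seller obeys by (i). Suppose that $u$ follows $A$, and write $a=a_u$. By (ii), the inequalities \eqref{eq:safe} hold weakly. By (iii), the expected number $\kappa$ of his tight partners who follow $A$ is at least $k_u/2$. Other neighbors who follow $A$ leave him no positive slack. His conditional revenue from a price $q>0$ is therefore
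\[
q\kappa\,\one[q\le a]+qM'(q),
\]
where $M'(q)$ is the expected number of edges sold at $q$ with neighbors who do not follow $A$. By (iii), $M'\le M_u$, and $M'(q)-M'(a)\le M_u(q)-M_u(a)$ for $q<a$. A price $q>a$ earns at most $\rho_u\le a\kappa$. An integer price $0<q<a$ gains at most $q(M_u(q)-M_u(a))-(a-q)\kappa\le0$. Hence $\tau$ is a CE.

By (ii), in no coalition of the family is $a_u$ a $k_u$-safe price for every member $u$. We apply this to edges and then to stars. The \emph{scale} of an edge is the power of two $t\ge1$ for which its value lies in $[3t,6t)$.

\emph{Edges.} Let $ux$ have scale $t$. For each of the $t$ integers $a\in[t,2t)$, the prices $a$ and $v_{ux}-a$ lie in $[t,5t)$ and define a coalition. One of them is not $1$-safe for its owner. Claim~\ref{cl:safe} gives $t\le20(\rho_u+\rho_x)$, so
\begin{equation}\label{eq:edge}
v_{ux}<120(\rho_u+\rho_x).
\end{equation}

\emph{Stars.} Let $X=X(u,t)$ be the set of neighbors $x$ of $u$ such that $ux$ has scale $t$ and $\rho_x\le t/240$. We claim that
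\begin{equation}\label{eq:star}
t\,|X(u,t)|\le48\rho_u.
\end{equation}
Assume that $X$ is nonempty. For each integer $a\in[t,2t)$, let $X_a$ consist of those $x\in X$ for whom $v_{ux}-a$ is $1$-safe. By Claim~\ref{cl:safe}, each $x$ is missing from at most $t/12$ of these sets. So $|X_a|\ge|X|/2$ for at least $5t/6$ values of $a$.

For such an $a$, give $u$ the price $a$ and each $x\in X_a$ the price $v_{ux}-a>t$. By \eqref{eq:edge}, edges inside $X$ have value less than $t$, so this coalition belongs to the family. The prices of all $x\in X_a$ are safe. Hence $a$ is not $(|X|/2)$-safe for $u$. Claim~\ref{cl:safe} now gives $5t/6\le40\rho_u/|X|$, which is \eqref{eq:star}.

\emph{Revenue.} By rooting $w$ forests, orient the edges so that all out-degrees are at most $w$. Consider an edge $x\to u$ of scale $t$. If $\rho_x>t/240$, its value is below $1440\rho_x$. Such edges have total value at most $1440w\rho$. Otherwise $x\in X(u,t)$. For a fixed $u$, the edges of this second kind with $t\le\rho_u/d$ have total value at most $6\rho_u$. By \eqref{eq:star}, the rest have one of at most $1+\log_2(48d)$ scales, and each scale contributes at most $288\rho_u$. Thus $W=O(w+\log d)\rho$, and (iv) completes the proof.
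\end{proof}

\subsection{Coarse correlated equilibria}

\begin{theorem}\label{thm:cce}
Every graph with maximum degree at most $d$, where $d\ge2$, has a CCE with revenue $\Omega(W/\log^2d)$.
\end{theorem}

In a CCE, a member of a coalition has to be deterred only from playing $\sigma_u$. This allows dense coalitions, and these remove the dependence on $w$.

\begin{proof}
Let $L=2\log_2d+3$. By raising $d$ to a large constant if necessary, we may assume $d\ge128L$. For $\beta$ drawn from $\sigma_u$, put
\[
F_u(s)=\Pr[\beta\le s],\qquad f_u(s)=\E\bigl[\beta\,\one[\beta\le s]\bigr].
\]
Since $\sigma_x\le\mu_x$, for all $u$ and $q\ge0$ we have
\begin{equation}\label{eq:demand}
q\sum_{x\sim u}F_x(v_{ux}-q)\le\rho_u.
\end{equation}
Use the family of all coalitions whose members have a common price. For a coalition with price $t$, let
\[
\gamma_A=\min_{u\in A}\Bigl(y_u(A)-2\rho_u-2\sum_{x\in A,\,x\sim u}f_u(v_{ux}-t)\Bigr).
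\]
Apply Lemma~\ref{lem:fixed} with ex ante beliefs.

\emph{Incentives.} By (i), it is enough to compare obedience with an independent draw from $\sigma_u$. When $u$ is free, the two have the same expected revenue. When $u$ follows $A$, (iii) shows that obedience earns at least $y_u(A)/2$, while the draw earns at most $\rho_u+\sum_{x\in A,\,x\sim u}f_u(v_{ux}-t)$. By (ii), $\tau$ is a CCE. By (iv), it remains to prove $W=O(L^2)\rho$.

\emph{An inequality for all sets.} Sums over $(u,x)$ will range over ordered pairs of adjacent sellers. Let $e_t(S)$ be the number of edges inside $S$ of value at least $2t$. For every set $S$ and every positive $t\in P$,
\begin{equation}\label{eq:peel}
t\,e_t(S)\le2\sum_{u\in S}\rho_u+2\sum_{(u,x):\,u,x\in S}f_u(v_{ux}-t).
\end{equation}
Indeed, give every seller in a nonempty $S$ the price $t$. Either some member sells no internal edge, or we have a coalition, which has $\gamma_A\le0$. In both cases some $u\in S$ earns at most $2\rho_u+2\sum_{x\in S,\,x\sim u}f_u(v_{ux}-t)$ inside $S$. Delete $u$ and use induction.

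\emph{Reduction to the revenue against zero prices.} Let $m_u$ be the largest value at $u$, or $0$ if $u$ is isolated. Then $\sum_um_u\le2W$. Let $T_u$ be the set of powers of two in $(m_u/(4d^2),m_u]$. We have $T_u\subseteq P$ and $|T_u|\le L$.

The edges with $v_{ux}<\max(m_u,m_x)/d^2$ have total value at most $2W/d\le W/2$. Every other edge satisfies $2t\le v_{ux}<4t$ for some $t\in T_u\cap T_x$. Summing \eqref{eq:peel} over $t$, with $S=\{u:t\in T_u\}$, gives
\begin{equation}\label{eq:WZ}
\frac W8\le2L\rho+2LZ,\qquad\text{where }Z=\sum_{(u,x)}f_u(v_{ux}).
\end{equation}

\emph{Bounding $Z$.} We apply \eqref{eq:peel} again, now to random sets. Draw $b_u$ from $\sigma_u$ for each $u$. Place each seller in a set $X$ with probability $\eta=1/(32L)$. All these choices are independent. For each power of two $t\ge1$, let
\[
U_t=\{u:2t\le b_u<4t\},\qquad X_t=\{x\in X:t\in T_x\},\qquad S_t=U_t\cup X_t.
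\]
Each seller lies in at most one $U_t$. Sum \eqref{eq:peel} for the sets $S_t$ and take expectations.

Consider the left side. Suppose that $x\in X$ and $m_x/d^2\le b_u\le v_{ux}$. Then $u\in U_t$ for some $t\in T_x$ with $t>b_u/4$, and the edge $ux$ is counted in $e_t(S_t)$. Each edge arises from two ordered pairs. The part of $Z=\E\sum_{(u,x)}b_u\one[b_u\le v_{ux}]$ with $b_u<m_x/d^2$ is at most $2W/d$. Hence
\[
\E\sum_tt\,e_t(S_t)\ge\frac\eta8\Bigl(Z-\frac{2W}d\Bigr).
\]
On the right side, $\E\sum_t\sum_{u\in S_t}\rho_u\le(1+\eta L)\rho$. Each term $f_u(v_{ux}-t)$ belongs to at least one of three classes. We bound their expected totals, writing $v=v_{ux}$.

\begin{enumerate}
\item \emph{Terms with $u,x\in X_t$.} These contribute at most $\eta^2LZ$.

\item \emph{Terms with $x\in U_t$.} For every $\beta\ge0$,
\[
\beta\,\one[\beta+t\le v]\le\beta\,\one[\beta/2+b_x\le v]+8t\,\one[\beta+t\le v].
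\]
To see this, assume $\beta+t\le v$. If $b_x\le v/2$, the first term on the right suffices. Otherwise $\beta\le v<2b_x<8t$, and the second suffices. Now average over a fresh draw $\beta$ from $\sigma_u$. By \eqref{eq:demand} at seller $u$ with $q=\beta/2$, the first terms total at most $2\rho$ in expectation. By \eqref{eq:demand} at seller $x$ with $q=t$, the second terms total at most $8\rho$.

\item \emph{Terms with $u\in U_t$ and $x\in X_t$.} Fix $x$ and condition on $x\in X$. If $v\le8t$, then $f_u(v-t)\le8tF_u(v-t)$. By \eqref{eq:demand} at $x$, the sum of these terms over $u$ and $t\in T_x$ is at most $8L\rho_x$.

For the terms with $v>8t$, let $t'$ be the power of two with $2t'\le v<4t'$. The pair $(u,x)$ has at most one such term. If it has one, then $t<t'\le m_x$, so $t'\in T_x$, and also $b_u<4t<v/2\le v-t'$. The term is at most $4t'$, so its expectation is at most $4t'F_u(v-t')$. Grouping the neighbors of $x$ by $t'\in T_x$ and using \eqref{eq:demand} gives at most $4L\rho_x$.

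This class therefore contributes at most $12\eta L\rho$.
\end{enumerate}
Together these bounds give
\[
\frac\eta8\Bigl(Z-\frac{2W}d\Bigr)\le2\eta^2LZ+2(11+13\eta L)\rho\le\frac\eta{16}Z+23\rho.
\]
So $Z\le4W/d+O(L)\rho$. By \eqref{eq:WZ}, $W\le64LW/d+O(L^2)\rho\le W/2+O(L^2)\rho$, as required.
\end{proof}

\section{Impossibility Results}

We now ask how far these guarantees can be improved. This section gives the constructions, all of which are simple graphs. Their analysis is in Appendix~\ref{app:lower}.

\subsection{General Graphs}

\begin{theorem}\label{thm:ccelb}
For every large $d$ there is a graph of maximum degree at most $d$ in which every CCE has revenue $O(W/\log^2d)$.
\end{theorem}

The graph has a core of sellers who face exponential demand among themselves, which makes price $1$ almost dominant for them. The core is joined to $\Theta(\log d)$ groups of sellers by edges of lower value. The edges of each group are worth $\Theta(\log d)$ times the revenue of the core. They sell only when core sellers price low, and in a CCE this almost never happens.

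\begin{theorem}\label{thm:celb}
For every large $N$ there are values on the complete graph with $N$ sellers for which every CE earns an $O(N^{-1/21})$ fraction of the monopolist's revenue.
\end{theorem}

Here the values are drawn from a heavy-tailed distribution. As long as there is substantial trade, the average seller gains by adding $1$ to his recommended price. We have not optimized the exponent. The theorem shows that $w$ in Theorem~\ref{thm:ce} cannot be replaced by $w^{o(1)}$.

\subsection{Trees}\label{sec:trees}

\begin{theorem}\label{thm:tree}
For every $d\ge18$ there is a tree of maximum degree $d$ in which the welfare of every NE is at most a $30/(H_{d-16}-1)$ fraction of the monopolist's revenue.
\end{theorem}

Every tree has a non-malicious NE \cite{BBN16}. With Theorem~\ref{thm:exact}, it follows that the pure price of stability of trees is $\Theta(\log d)$, for revenue and for welfare, against either benchmark.

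Let $m=d-16$. We define rooted trees $\mathcal T_h(\lambda)$, and call the root a \emph{hub of weight $\lambda$}. The tree $\mathcal T_0(\lambda)$ is a single vertex. For $h\ge1$, the root $u$ of $\mathcal T_h(\lambda)$ has
\begin{itemize}
\item $m-1$ leaves, attached by \emph{harmonic edges} of values $\lambda/2,\lambda/3,\dots,\lambda/m$;
\item sixteen \emph{arms}, each a path $u,x,y,u'$ with values $15\lambda/16$, $9\lambda/16$, $\lambda/16$, where $u'$ is the root of a new copy of $\mathcal T_{h-1}(\lambda/16)$.
\end{itemize}
We use $\mathcal T_h(1)$ with $h=\lceil H_m\rceil$. A hub that prices low enough to sell many harmonic edges stops all trade below at least half of its arms. As a result, the hubs that price low weigh at most as much as two of the $h$ levels.

\subsection{Non-malicious Nash equilibria}\label{sec:tight}

\begin{proposition}\label{prop:tight}
Let $w\ge1$ and $d>3w$. Over graphs with maximum degree at most $d$ and arboricity at most $w$, and their non-malicious NE $p$, the supremum of $W/R(p)$ is exactly $w+H_{d-w}$.
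\end{proposition}

Let $\theta=w/(d-w-1)\le1/2$ and $n=w^h$. The graph has layers $i=0,\dots,h$, with $n\theta^{-i}$ sellers in layer $i$. Each of them has a private leaf, attached by an edge of value $\theta^i$. For $i<h$, split layer $i$ into blocks of $w$ sellers. Join each block completely to its own $d-w-1$ sellers in layer $i+1$, numbered $j=2,\dots,d-w$. The edges to seller $j$ have value $\theta^{i+1}+\theta^i/j$. In the bad equilibrium, layer $i$ prices at $\theta^i$ and the leaves price at $0$.

\appendix

\section{Real Values}\label{app:real}

We extend Theorems~\ref{thm:ce} and~\ref{thm:cce} from rational to real values $v$. Take rational values $v^n\downarrow v$, and let $\tau_n$ be the equilibria constructed for them. Their supports lie in a common cube, so along a subsequence they converge weakly to some $\tau$. The revenue $r_u(p;v)$ is upper semicontinuous in $(p,v)$. Hence
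\[
\E_\tau r_u(p;v)\ge\limsup_n\E_{\tau_n}r_u(p;v^n),
\]
and the revenue guarantee passes to $\tau$.

Let $r_u^\circ(p)=p_u\,|\{x\sim u:p_u+p_x<v_{ux}\}|$. This function is lower semicontinuous and at most $r_u(p;v^n)$. In the CE case, the equilibrium inequalities for $\tau_n$ therefore give
\[
\E_\tau r_u^\circ(\varphi(p_u),p_{-u})\le\E_\tau r_u(p;v)
\]
for continuous $\varphi\ge0$. A bounded measurable $\varphi\ge0$ is an almost sure limit of such functions under the law of $p_u$, so Fatou's lemma extends the inequality to it. Bounded deviations suffice, as prices above all values earn nothing. Finally, $r_u^\circ((q-\epsilon)^+,p_{-u})\ge r_u(q,p_{-u};v)-\epsilon d$. Apply the inequality to $(\varphi-\epsilon)^+$ and let $\epsilon\to0$. This shows that $\tau$ is a CE. In the CCE case, use the same argument with constant $\varphi$.

\section{Impossibility Results: Proofs}\label{app:lower}

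Theorems~\ref{thm:ccelb} and~\ref{thm:celb} use random values. We first show that revenues in a large random market are close to their expectations, simultaneously for all prices.

Let $1/\delta$ be an integer, let $V=\delta^{-2}$, and take $N\ge\delta^{-7}$ sellers. For each pair, draw an independent $\xi_{ux}\ge0$ whose tail $G_{ux}(s)=\Pr[\xi_{ux}\ge s]$ satisfies $sG_{ux}(s)\le\delta$ for $s>V$. Set $v_{ux}=\min(\xi_{ux},V)$, and omit edges of value $0$. Fix functions $\varphi_u:[0,V+1]\to[\delta,V+2]$. For a price vector $p$, put
\begin{gather*}
\hat p_u=\min(\delta\lfloor p_u/\delta\rfloor,V+\delta),\qquad q_u=\varphi_u(\hat p_u),\qquad s_{ux}=\hat p_u+\hat p_x,\\
\psi_{ux}=q_uG_{ux}(q_u+\hat p_x)+q_xG_{ux}(q_x+\hat p_u)-s_{ux}G_{ux}(s_{ux}).
\end{gather*}

\begin{lemma}\label{lem:sample}
With probability tending to $1$ as $\delta\to0$, we have $W\ge\E W-\delta N^2$, and for every $p$,
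\begin{align}
R(p)&\le\sum_{\{u,x\}}s_{ux}G_{ux}(s_{ux})+2\delta N^2,\label{eq:srev}\\
\sum_ur_u(q_u-\delta,p_{-u})-R(p)&\ge\sum_{\{u,x\}}\psi_{ux}-5\delta N^2.\label{eq:sdev}
\end{align}
\end{lemma}

\begin{proof}
For fixed $\hat p$, each of $W$, $R(\hat p)$ and $\sum_ur_u(q_u,\hat p_{-u})$ is a sum of at most $N^2/2$ independent terms in $[0,4V]$, one for each pair. By Hoeffding's inequality, each differs from its mean by more than $\delta N^2$ with probability at most $2\exp(-\delta^6N^2/4)$. There are $(\delta^{-3}+2)^N$ vectors $\hat p$, and $\delta^6N\ge1/\delta$. So with probability tending to $1$, all these sums are within $\delta N^2$ of their means.

An edge sold at $p$ is sold at $\hat p$, and rounding lowers its two prices by less than $\delta$ each. So $R(p)\le R(\hat p)+\delta N^2$, which gives \eqref{eq:srev}.

An edge sold at prices $(q_u,\hat p_x)$ is sold at $(q_u-\delta,p_x)$. The expected payment to $u$ on this edge at $(q_u,\hat p_x)$ is at least $q_uG_{ux}(q_u+\hat p_x)-\delta$, where $\delta$ accounts for the truncation at $V$. Rounding, truncation and sampling thus each cost the deviations at most $\delta N^2$. Subtracting \eqref{eq:srev} gives \eqref{eq:sdev}.
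\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ccelb}]
For a large integer $h$, let $\epsilon=2^{-h}$, $\delta=2^{-6h}$ and $n=1000\cdot2^{42h}$. Take a core of $n$ sellers. For $k=2,\dots,h+1$, take a group of $n2^k/1000$ sellers, and let $b_k=2^{-k}$. Then $\delta^{-7}\le N\le n2^h$. For $s>0$, let
\[
g(s)=\Bigl(1-\frac s2\Bigr)^++\frac18\min\Bigl(\frac1s,2^h\Bigr)\one[s\le\tfrac12].
\]
A pair of core sellers has tail $\epsilon e^{-s}$ for $s>0$. A \emph{cross pair}, made of a core seller and a seller of group $k$, has tail $\epsilon g(s/b_k)$. Other pairs have no edge. Let $\varphi_u\equiv1$ in the core and $\varphi_u\equiv b_k$ in group $k$. Fix a graph that satisfies Lemma~\ref{lem:sample}. Since $\int g\ge\frac18(h-1)\ln2$, each group contributes $\Omega(\epsilon n^2h)$ to $\E W$. As $\delta N^2\le\epsilon^4n^2$, we get $W=\Omega(\epsilon n^2h^2)$.

Call a core seller \emph{low} if his rounded price is at most $1/2$, and let $\ell$ be the number of low sellers. We show that $\sum\psi_{ux}\ge\epsilon n\ell/1000$ for every $p$.

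For a core pair with rounded prices $y$ and $z$,
\[
\psi=\epsilon\bigl(e^{-z}c(y)+e^{-y}c(z)\bigr),\qquad\text{where }c(y)=e^{-1}-ye^{-y}\ge0.
\]
Suppose that $y\le1/2$. If $z\le2$, then $e^{-z}c(y)\ge e^{-2}c(1/2)>1/125$. If $z>2$, then $e^{-y}c(z)\ge e^{-1/2}c(2)>1/125$. At least $\ell(n-1)/2$ core pairs contain a low seller, so the core pairs contribute at least $\epsilon\ell(n-1)/250$.

Next consider a cross pair for group $k$ whose core seller has rounded price $y$. We have $sg(s)\le1/2$ for all $s>0$, because $s(1-s/2)$ is at most $1/2$ in general and at most $3/8$ for $s\le1/2$. Also $g(1+z)\ge(1-z)/2$ for $z\ge0$. Dropping the core seller's deviation term, we get
\[
\psi\ge\epsilon b_k\bigl(g(1+y/b_k)-\tfrac12\bigr)\ge-\epsilon y/2.
\]
If $y\ge2b_k$, the negative term of $\psi$ vanishes and $\psi\ge0$. So only low sellers have negative cross terms, and for each of them these total at least
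\[
-\sum_{k:\,2^ky<2}\frac{n2^k}{1000}\cdot\frac{\epsilon y}2\ge-\frac{\epsilon n}{500}.
\]
Therefore $\sum\psi_{ux}\ge\epsilon\ell\bigl(\frac{n-1}{250}-\frac n{500}\bigr)\ge\epsilon n\ell/1000$.

The deviations $q_u-\delta$ are constants, so in a CCE the left side of \eqref{eq:sdev} has nonpositive expectation. Hence $\E\ell\le5000\,\delta N^2/(\epsilon n)$. In \eqref{eq:srev}, the core pairs contribute at most $\epsilon n^2$ and the cross pairs at most $\ell N$. Thus
\[
\E R\le\epsilon n^2+\frac{5000\,\delta N^3}{\epsilon n}+2\delta N^2=O(\epsilon n^2)=O(W/h^2).
\]
All degrees are below $N\le1000\cdot2^{43h}$, so we may take $h=\Theta(\log d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:celb}]
Let $1/\delta=\lfloor N^{1/7}\rfloor$. Use the tail $G(s)=(1+s)^{-3/2}$ for all pairs, and $\varphi_u(y)=y+1$. With high probability at least $N^2/8$ edges have value at least $1$, so the monopolist earns at least $N^2/8$ by pricing every good at $1/2$. Fix such a graph that also satisfies Lemma~\ref{lem:sample}.

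Write $s=s_{ux}$. By the convexity of $z^{-1/2}$,
\begin{align*}
\psi_{ux}&=(s+2)G(s+1)-sG(s)\\
&=(s+2)^{-1/2}-(s+1)^{-1/2}+(s+1)^{-3/2}\ \ge\ \tfrac12G(s).
\end{align*}
In a CE, \eqref{eq:sdev} therefore gives $\E\sum G(s_{ux})\le10\,\delta N^2$. Since $sG(s)\le G(s)^{1/3}$, Jensen's inequality and \eqref{eq:srev} give $\E R=O(\delta^{1/3}N^2)=O(N^{2-1/21})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The tree of Section~\ref{sec:trees} has maximum degree $m+16=d$. Its values strictly decrease along every path from the root. The hubs on each of the levels $0,\dots,h-1$ have total weight $1$; only these hubs are considered below. The monopolist earns at least $h(H_m-1)$ by pricing the hubs at $0$ and making the harmonic edges tight.

Fix an NE. Call a seller \emph{dead} if his price is positive and he sells nothing. Each child of a dead seller prices at or above the value of their edge, since otherwise the parent could earn a positive amount. That edge is unsold, and so are the child's other edges, whose values are smaller. So the child is dead too. In particular, a hub of weight $\lambda$ below a dead seller prices at least $\lambda$.

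Call a hub of weight $\lambda$ \emph{active} if its price is at most $\lambda/16$. We claim that at least eight arms of an active hub $u$ have no active hub below them. Rescale so that $\lambda=16$. Then $u$ earns at most $16$ from harmonic edges, and at most $17$ from his other edges. So at most eight arms give him slack at least $6$. On any other arm $u,x,y,u'$, whose values are $15,9,1$, we have $p_x>9$. The edge $xy$ is then unsold, and $x$ earns at most $15$. If $p_y\le1$, then $x$ could post $8$, sell both edges and earn $16$. Hence $p_y>1$, and $y$ is dead. This proves the claim.

By induction, the active hubs in a subtree whose root has weight $\lambda$ have total weight at most $2\lambda$. If the root is inactive, the total is at most $16\cdot2\lambda/16$. If it is active, the total is at most $\lambda+8\cdot2\lambda/16$.

The harmonic edges of active hubs are therefore worth at most $2(H_m-1)\le2h$. An inactive hub of weight $\lambda$ sells harmonic edges worth at most $(H_{15}-1)\lambda<3\lambda$. The arms are worth $25$ on each level. The welfare is thus at most $2h+3h+25h=30h$.
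\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
The upper bound is Theorem~\ref{thm:exact}. The graph of Section~\ref{sec:tight} has degrees at most $1+w+(d-w-1)=d$. List its layers in order, followed by the leaves. Each seller has at most $w$ earlier neighbors. Placing his edges to them in different classes partitions the edges into $w$ forests.

Consider the stated prices. A seller in layer $i$ has slack $\theta^i$ on his leaf edge, and slack $\theta^i/j$ on his edge to seller $j$ of the next layer. His slack on an edge to the previous layer is at most $\theta^i+\theta^{i-1}/2-\theta^{i-1}\le0$. So no price earns him more than his current revenue $\theta^i$. The leaves have price $0$ and slack $0$. These prices thus form a non-malicious NE, with revenue $(h+1)n$.

The edges from a seller in layer $i<h$ to the next layer are worth $\theta^i(w+H_{d-w}-1)$. Hence $W=(h+1)n+hn(w+H_{d-w}-1)$, and $W/R\to w+H_{d-w}$ as $h\to\infty$.
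\end{proof}

\end{document}
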